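\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\defn}[1]{\textit{\textbf{#1}}}
\newcommand{\runin}[1]{\smallskip\noindent\textbf{#1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\alg}{\textsf{ALG}}
\newcommand{\opt}{\textsf{OPT}}

\title{Online Hitting Sets for Disks and Homothets: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the geometric online hitting set problem, a set $P$ of $n$ points in the plane is fixed, objects are revealed one at a time, and each must be hit on arrival by a point of $P$ that is then kept forever. De, Singh, and T\'oth gave a deterministic $O(\log M\log n)$-competitive algorithm for disks with radii in $[1,M]$, and more generally for positive homothets of a convex body with scaling factors in $[1,M]$. We give a short proof of a stronger statement: there is a deterministic $O(\log n)$-competitive algorithm with no restriction on the scaling factors. The main tool is a halving lemma, which we derive from the planarity of Delaunay graphs and the minimax theorem.
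\end{abstract}

\section{Introduction}\label{sec:intro}

An instance of the \textsl{Hitting Set} problem consists of a ground set $P$ and a family $\mathcal C$ of nonempty subsets of $P$. A \defn{hitting set} is a subset of $P$ that meets every member of $\mathcal C$, and a smallest one is denoted by $\opt$. In the \textsl{Online Hitting Set} problem, the members of $\mathcal C$ are revealed in sequence. An algorithm holds a set $H\subseteq P$, which may grow but never shrink, and which must meet all sets revealed so far. The algorithm is \defn{$\rho$-competitive} if $|H|\le\rho\,|\opt|$ for every input sequence.

\runin{Geometric Hitting Set.}
Throughout the paper, $P$ is a set of $n\ge2$ points in the plane and $\sigma\subset\RR^2$ is a convex body; both are known to the algorithm. An \defn{object} is a positive homothet $\lambda\sigma+v$, where $\lambda>0$ is the \defn{scaling factor} and $v\in\RR^2$. The input is a sequence of objects, each containing a point of $P$. If $\sigma$ is the unit disk, then the objects are the disks of arbitrary radii. Logarithms are to base 2, and $\log M$ in asymptotic bounds stands for $1+\log M$.

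\subsection{Related Previous Work}

\runin{Deterministic Algorithms.}
The algorithm of Alon et al.~\cite{AAABN} for general set systems is $O(\log^2n)$-competitive for disks. Even and Smorodinsky~\cite{ES} proved that the optimal ratio is $\Theta(\log n)$ for intervals, half-planes, and unit disks, and asked whether $O(\log^2 n)$ can be improved for arbitrary disks. De, Singh, and T\'oth~\cite{DST} obtained the ratio $O(\log M\log n)$ for disks with radii in $[1,M]$, and for homothets of any convex body with scaling factors in $[1,M]$. Their proof tiles the plane at each scale to reach a line-separated problem, which is reduced, by means of disk hulls, to a generalization of bottomless rectangles. For a general convex body, the directions of the tiling come from a long case analysis. The same authors later obtained the ratio $O(k^2\log n)$ for homothets of a $k$-gon of arbitrary sizes~\cite{DSTsq}.

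\runin{Randomized Algorithms.}
Bhore, Gupta, and Kumar~\cite{BGK} announced an $O(\log n)$ ratio for arbitrary disks; according to~\cite{ZCZ}, that paper has been retracted. Zhou, Cao, and Zhang~\cite{ZCZ} recently proved an \emph{expected} ratio of $O(\log n)$, against an oblivious adversary, for disks and for every set system whose Delaunay graphs are sparse on all subsets. They sample an order of $P$ using multiplicative weights, analyze it with exponential clocks and a coupling, and run in phases that guess $|\opt|$. They also give an efficient implementation for disks. Being randomized, their result does not imply the theorem of~\cite{DST}.

\subsection{Our Results and Technical Contribution}

We prove the main theorem of~\cite{DST}, for disks and for all convex bodies, and we remove the factor $\log M$ from it (Theorem~\ref{thm:main} and Corollary~\ref{cor:dst}). Table~\ref{tab:results} lists the relevant bounds. To our knowledge, no deterministic $O(\log n)$ bound was known for arbitrary disks.

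\begin{table}[htbp]
\centering
\begin{tabular}{||l|l|l||}
\hline
Objects & Algorithm & Competitive Ratio\\
\hline\hline
Unit disks & deterministic & $\Theta(\log n)$~\cite{ES}\\
\hline
Homothets of a convex body, factors in $[1,M]$ & deterministic & $O(\log M\log n)$~\cite{DST}\\
\hline
Homothets of a $k$-gon, all factors & deterministic & $O(k^2\log n)$~\cite{DSTsq}\\
\hline
Disks, all radii & randomized & $O(\log n)$~\cite{ZCZ}\\
\hline\hline
Homothets of a convex body, all factors & deterministic & $O(\log n)$ [Theorem~\ref{thm:main}]\\
\hline
\end{tabular}
\caption{Bounds for $n$ points in the plane. The last row is proved in this paper.}
\label{tab:results}
\end{table}

\runin{One Halving Lemma.}
We show that for every $Q\subseteq P$ there is a set $Q'\subseteq P$, at most half as large, such that the objects that contain any given point of $P$ and avoid $Q'$ cover only $O(1)$ points of $Q$ altogether (Lemma~\ref{lem:halving}). Iterating the lemma gives $O(\log n)$ sets. The algorithm hits each object with a point of the last set that the object meets, and its analysis takes a few lines.

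The proof needs no scales, tilings, hulls, phases, or general position, and it treats all convex bodies at once. It quotes two classical facts: a simple planar graph on $k$ vertices has at most $3k$ edges, and the minimax theorem.

\runin{Origin of the Ideas.}
Hitting an object with its highest-ranked point goes back to Even and Smorodinsky~\cite{ES}. Lemma~\ref{lem:planar} is known~\cite{BCCS,Sarioz}; we prove it for completeness. Lemma~\ref{lem:sample} is a sampling argument in the style of Clarkson and Shor~\cite{CS} and of backwards analysis~\cite{Seidel}. The closest earlier work is~\cite{ZCZ}, which already uses the sparsity of Delaunay graphs to bound a weighted average over the points, and then reweights to control individual points in expectation. Lemma~\ref{lem:sample} and Step~1 of Lemma~\ref{lem:halving} are one-scale counterparts of those two steps. The plan of finding a random set by minimax and replacing it with a fixed set is borrowed from stable committee selection~\cite{CJMW,JMW}. The rounding in~\cite{JMW} relies on each voter ranking all committees, which has no analogue here. What is new is the halving lemma, and its rounding by a second use of Lemma~\ref{lem:sample}.

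\section{Delaunay Graphs and Random Samples}\label{sec:sample}

In this section, we prove the only geometric fact that we need, and turn it into a statement about weighted averages.

\runin{Planarity.}
The \defn{Delaunay graph} of a finite set $Z\subset\RR^2$ has vertex set $Z$, and two distinct points $a,a'$ are adjacent if $S\cap Z=\{a,a'\}$ for some object $S$.

\begin{lemma}\label{lem:planar}
The Delaunay graph of $Z$ is planar, and so it has at most $3|Z|$ edges.
\end{lemma}
\begin{proof}
Draw the edges as line segments. By convexity, no edge passes through a third point of $Z$. So if the drawing is not plane, then two nonparallel edges $aa'$ and $bb'$ cross at a point interior to both. Take this point as the origin. Let $A$ and $B$ be objects with $A\cap Z=\{a,a'\}$ and $B\cap Z=\{b,b'\}$. Both contain the origin, and $B=\lambda A+v$ for some $\lambda>0$ and $v\in\RR^2$.

The vectors $a,a'$ point in opposite directions, and so do $b,b'$. After exchanging $a$ with $a'$ or $b$ with $b'$ if necessary, we can write $v=sa-tb$ with $s,t\ge0$. Since $\lambda a+v\in B$ and $b-v\in\lambda A$, convexity gives
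\[
(\lambda+s)\,a=(\lambda a+v)+tb\in(1+t)B
\qquad\text{and}\qquad
(1+t)\,b=(b-v)+sa\in(\lambda+s)A.
\]
Recall that $A$ and $B$ are convex and contain the origin. If $\lambda+s\ge1+t$, then the first relation gives $a\in B$. Otherwise, the second gives $b\in A$. Either way we have a contradiction.
\end{proof}

\runin{Neighborhoods.}
For a weight function $w\colon P\to[0,\infty)$ and a set $A$, write $w(A)=\sum_{p\in A\cap P}w(p)$.

\begin{definition}
For $X\subseteq P$ and $p\in P$, the \defn{neighborhood} $N_X(p)$ is the set of all $q\in P$ (possibly $q=p$) such that some object contains $p$ and $q$ but no point of $X$.
\end{definition}

The definition is symmetric: $q\in N_X(p)$ if and only if $p\in N_X(q)$.

\begin{lemma}\label{lem:sample}
For every nonempty $Q\subseteq P$, every $w\colon P\to[0,\infty)$, and every $\eps>0$, there is a set $X\subseteq P$ such that
\[
|X|\le\eps|Q|\qquad\text{and}\qquad
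\sum_{p\in P}w(p)\,|N_X(p)\cap Q|\le\frac{12}{\eps}\,w(P).
\]
\end{lemma}
\begin{proof}
The case $w(P)=0$ is trivial, so we may scale $w$ to have $w(P)=1$. Let $m=|Q|$, let $u$ be the uniform distribution on $Q$, and let $\mu=(w+u)/2$. Draw $r=\lfloor\eps m\rfloor+2$ points $z_1,\dots,z_r$ independently from $\mu$, and put $X=\{z_3,\dots,z_r\}$. Then $|X|\le\eps m$.

Call a pair of indices $\{i,j\}$ \emph{isolated} if some object contains $z_i$ and $z_j$ but no $z_h$ with $h\ne i,j$. Let $Z$ be the set of points drawn exactly once. The isolated pairs with $z_i\ne z_j$ give distinct edges of the Delaunay graph of $Z$. Those with $z_i=z_j$ give distinct points drawn exactly twice. By Lemma~\ref{lem:planar}, there are at most $3|Z|+(r-|Z|)/2\le3r$ isolated pairs. All pairs are equally likely to be isolated, and $\{1,2\}$ is isolated exactly when $z_2\in N_X(z_1)$. Therefore
\[
\EE\Big[\sum_{p\in P}\ \sum_{q\in N_X(p)}\mu(p)\mu(q)\Big]
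=\Pr\big[\{1,2\}\text{ is isolated}\big]
\le\frac{3r}{\binom r2}=\frac6{r-1}\le\frac6{\eps m}.
\]
Now $\mu(p)\mu(q)\ge\frac14\big(w(p)u(q)+w(q)u(p)\big)$. By the symmetry of neighborhoods, the double sum is at least $\frac12\sum_pw(p)\,u(N_X(p))=\frac1{2m}\sum_pw(p)\,|N_X(p)\cap Q|$. So the claimed inequality holds in expectation, and hence for some outcome $X$.
\end{proof}

\section{The Halving Lemma}\label{sec:halving}

In this section, we pass from a bound on a weighted average to a bound for every point of $P$. We use the \defn{minimax theorem}~\cite{vN} in the following form. \emph{Suppose that, in a finite real matrix, for every probability distribution on the columns some row has average at most $c$. Then there is a probability distribution on the rows under which every column has average at most $c$.}

Fix the constants $\delta=1/384$ and $K=24/\delta=9216$. They are not optimized.

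\begin{lemma}\label{lem:halving}
For every nonempty $Q\subseteq P$, there is a set $Q'\subseteq P$ such that
\[
|Q'|\le|Q|/2\qquad\text{and}\qquad|N_{Q'}(p)\cap Q|\le K\quad\text{for every }p\in P.
\]
\end{lemma}
\begin{proof}
Let $m=|Q|$.

\runin{Step 1: A random set that is good for every point.}
Form the matrix with a row for each $X\subseteq P$ of size at most $\delta m$, a column for each $p\in P$, and entries $|N_X(p)\cap Q|$. By Lemma~\ref{lem:sample} with $\eps=\delta$, the minimax theorem applies with $c=12/\delta=K/2$. It yields a random set $X\subseteq P$, always of size at most $\delta m$, such that
\begin{equation}\label{eq:lottery}
\sum_{q\in Q}\Pr[q\in N_X(p)]=\EE\,|N_X(p)\cap Q|\le K/2\qquad\text{for every }p\in P.
\end{equation}
Define $w(p)=\Pr[p\in X]$. Then $w(P)=\EE|X|\le\delta m$.

\runin{Step 2: The set $Q'$.}
Apply Lemma~\ref{lem:sample} again, with these weights and $\eps=1/4$. We obtain a set $Y\subseteq P$ with $|Y|\le m/4$ and, by the symmetry of neighborhoods,
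\begin{equation}\label{eq:Y}
\sum_{q\in Q}w(N_Y(q))=\sum_{p\in P}w(p)\,|N_Y(p)\cap Q|\le48\,\delta m=m/8.
\end{equation}
Hence the set $W=\{q\in Q:w(N_Y(q))>1/2\}$ has at most $m/4$ points. Let $Q'=Y\cup W$. Then $|Q'|\le m/2$.

\runin{Step 3: Comparing $Q'$ with $X$.}
Let $p\in P$ and $q\in N_{Q'}(p)\cap Q$, and let $S$ be an object that contains $p$ and $q$ and avoids $Q'$. Since $S$ avoids $Y$, we have $S\cap P\subseteq N_Y(q)$. Since $S$ avoids $W$, we have $q\notin W$. Together these give $w(S)\le1/2$, and the union bound yields
\[
\Pr[q\in N_X(p)]\ \ge\ \Pr[S\cap X=\emptyset]\ \ge\ 1-w(S)\ \ge\ 1/2.
\]
By~\eqref{eq:lottery}, for each $p$ this can hold for at most $K$ points $q\in Q$.
\end{proof}

\section{Disks and Homothets of Arbitrary Sizes}\label{sec:alg}

In this section, we iterate Lemma~\ref{lem:halving} to obtain the algorithm.

\runin{Levels.}
Before any object arrives, set $Q_0=P$. As long as $Q_i\ne\emptyset$, let $Q_{i+1}$ be a set given by Lemma~\ref{lem:halving} for $Q=Q_i$. Since $|Q_i|\le n/2^i$, we reach $Q_\ell=\emptyset$ for some $\ell\le\lfloor\log n\rfloor+1$. The \defn{levels} $Q_0,\dots,Q_\ell$ are fixed sets that depend only on $P$ and $\sigma$. They need not be nested.

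\runin{Online algorithm $\alg$.}
Start with $H=\emptyset$. When an object $S$ arrives and $S\cap H=\emptyset$, find the largest $i$ such that $S\cap Q_i\ne\emptyset$, and add any one point of $S\cap Q_i$ to $H$. Such an index exists because $Q_0=P$, and it satisfies $i<\ell$.

\runin{Competitive analysis.}
The set $H$ hits every object by construction, so it remains to bound its size.

\begin{theorem}\label{thm:main}
Let $P$ be a set of $n$ points and $\sigma$ a convex body in the plane. On every sequence of positive homothets of $\sigma$, the deterministic algorithm $\alg$ returns a hitting set of size at most $K(\lfloor\log n\rfloor+1)\,|\opt|$. In particular, it is $O(\log n)$-competitive.
\end{theorem}
\begin{proof}
Suppose that $\alg$ adds $q\in Q_i$ in response to an object $S$. Then $S$ contains $q$ and some point $p\in\opt$, and it avoids $Q_{i+1}$. This means that $q\in N_{Q_{i+1}}(p)\cap Q_i$. Consequently,
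\[
H\subseteq\bigcup_{p\in\opt}\ \bigcup_{i=0}^{\ell-1}\big(N_{Q_{i+1}}(p)\cap Q_i\big),
\]
and by Lemma~\ref{lem:halving} each of these $\ell\,|\opt|$ sets has at most $K$ points.
\end{proof}

Restricting the scaling factors gives the main theorem of De, Singh, and T\'oth, with a constant that is independent of $\sigma$.

\begin{corollary}[\cite{DST}]\label{cor:dst}
For every $M\ge1$ and every set of $n$ points in the plane, the \textsl{Online Hitting Set} problem has a deterministic $O(\log M\log n)$-competitive algorithm for disks with radii in $[1,M]$, and for positive homothets of any given convex body with scaling factors in $[1,M]$.
\end{corollary}

\section{Conclusions and Open Problems}\label{sec:con}

The ratio in Theorem~\ref{thm:main} is optimal up to a constant factor: on collinear points the objects cut out all intervals, and the $\Omega(\log n)$ lower bound of~\cite{ES} applies. We close with two remarks, neither of which is needed for the proof above.

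\runin{Other set systems.}
Geometry entered only through the edge count in Lemma~\ref{lem:planar}. Consider any set system on $P$, known in advance, whose Delaunay graph on each $Z\subseteq P$ has at most $\kappa|Z|$ edges, where $\kappa\ge1$. This is the setting of~\cite{ZCZ}. Replacing $12$ by $4\kappa$, and taking $\delta=1/(128\kappa)$ and $K=1024\kappa^2$, the same proof gives a deterministic $O(\kappa^2\log n)$-competitive algorithm.

\runin{Computing the levels.}
Like the theorem of~\cite{DST}, Theorem~\ref{thm:main} bounds only the competitive ratio. The levels can be found by exhaustive search from the finite family $\mathcal R=\{S\cap P:S\text{ is an object}\}$. If $\mathcal R$ is given as a list (for disks it has $O(n^3)$ members), then expected polynomial time suffices, with $\delta$ halved and $K$ doubled. Indeed, the numbers $w(p)$ and $y_{pq}=\Pr[q\in N_X(p)]$ of Step~1 form a nonnegative solution of the linear system
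\[
w(P)\le\delta m,\qquad
\sum_{q\in Q}y_{pq}\le K/2\quad(p\in P),\qquad
y_{pq}\ge1-w(R)\quad(R\in\mathcal R,\ p\in R,\ q\in R\cap Q).
\]
Steps~2 and~3 work with any nonnegative solution, and linear programming finds one. For the random sample $Y$ from the proof of Lemma~\ref{lem:sample}, the sum in~\eqref{eq:Y} now has expectation at most $m/16$. By Markov's inequality it is at most $m/8$ with probability at least $1/2$, so we can resample until it is. The random choices affect the preprocessing time but not the guarantee.

\smallskip
We leave open whether the levels can be built in deterministic polynomial time, and how small the constant $K$ can be made. Our argument does not apply to axis-aligned rectangles in the plane or to balls in $\RR^3$, whose Delaunay graphs can have quadratically many edges.

\end{document}
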